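\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OL}{\overline}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{A Short Proof of Min-Max Polarization Optimality\\ for All Sharp Configurations on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodachov proved that strongly sharp and antipodal sharp configurations on $S^d$ minimize the maximum of the potential for every bounded completely monotone function of the squared distance. His proof relies on the Cohn--Kumar universal optimality theorem. We give a short direct proof, with the case of equality, that uses neither this theorem nor interpolation theory. It consists of Bessel's inequality and one polynomial division, whose positivity properties follow by induction. The proof does not distinguish between the two classes and applies to every sharp configuration.
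\end{abstract}

\section{Introduction and setting of the problem}

Let $S^d$, $d\geq 1$, be the unit sphere of $\RR^{d+1}$ and let $f:[0,4]\to\RR$ be continuous. A configuration $\omega_N=\{\by_1,\ldots,\by_N\}\subset S^d$, in which repetitions are allowed, has the {\it potential}
$$
p_f(\bx,\omega_N):=\sum_{i=1}^N f\left(|\bx-\by_i|^2\right),\qquad \bx\in S^d.
$$
Two questions about it were studied by Borodachov in \cite{Bor}.

\begin{problem}\label{Pmax}
Given $\omega_N$, locate the points at which the potential takes its largest value
$Q_f(\omega_N;S^d):=\max_{\bx\in S^d}p_f(\bx,\omega_N)$.
\end{problem}

\begin{problem}[min-max polarization]\label{Pminmax}
Given $N$, determine the configurations $\omega_N$ for which $Q_f(\omega_N;S^d)$ is least.
\end{problem}

The function $f$ is {\it completely monotone} on $(0,4]$ if $(-1)^kf^{(k)}\geq 0$ there for all $k\geq 0$, and {\it strictly} so if these inequalities are strict on $(0,4)$.

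For powers of the distance, Problem \ref{Pmax} was treated for regular polygons, simplices, cross-polytopes, and cubes by Stolarsky \cite{Sto1,Sto2} and by Nikolov and Rafailov \cite{NR1,NR2}. Borodachov \cite{Bor} solved both problems for completely monotone $f$ and sharp configurations that are strongly sharp or antipodal (see Definition \ref{sharp}). Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova added the $600$-cell \cite{BDHSS1} and returned to Problem \ref{Pmax} for the same two classes in \cite[Section 7]{BDHSS2}.

The solution of Problem \ref{Pminmax} in \cite{Bor} has two parts. Hermite interpolation from above, set up separately for each class, locates the maximum of the potential. The maximum for a competitor is then bounded below by its energy per point, and the theorem of Cohn and Kumar \cite{CK} is invoked. Most of the difficulty lies in that theorem, which requires a second Hermite interpolant to be positive definite. The proofs known to us reduce this to the positive definiteness of partial products $(t-t_1)\cdots(t-t_k)$ over the nodes, either through conductivity \cite[Section 5]{CK} or through Newton's formula \cite[Lemma 10]{CW}. They then identify the nodes as zeros of a quasi-orthogonal polynomial and apply a theorem on such partial products \cite[Section 3]{CK}; see also \cite[Chapter 5]{BHS}.

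The proof below needs none of these steps except the comparison with the energy. Let $F$ be the polynomial whose zeros are the dot products between distinct points of the sharp configuration, and divide $(1+t)^n$ by $F^2$. The remainder is positive definite by induction on $n$ (Lemma \ref{division}), which gives the lower bound for competitors. Bessel's inequality (Lemma \ref{bessel}) lets the same division locate the maximum. To our knowledge these two observations are new, as is the resulting extension to all sharp configurations.

The surrounding framework is not new. It is the linear programming method of Delsarte, Goethals, and Seidel \cite{DGS} and Yudin \cite{Yud}, and the comparison with the energy is taken from \cite{Bor}. Our remainder is the auxiliary polynomial of Cohn and Kumar. Its splitting as $a+Fb$, the positive definiteness of $F$ (cf.\ \cite{DGS}), and the remark that powers of $1+t$ suffice all appear in \cite{CK}. The polynomials $K_j$ below are Levenshtein's adjacent polynomials \cite{Lev}, which are also used in \cite{CK}. The non-negativity of a three-term recurrence was exploited for cardinality bounds on codes by Barg and Nogin \cite{BN}.

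\section{Main results}

Let $\sigma_d$ be the rotation-invariant probability measure on $S^d$. A configuration is a {\it spherical $n$-design} if every polynomial on $\RR^{d+1}$ of degree at most $n$ has the same mean over the configuration as with respect to $\sigma_d$.

\begin{definition}[\cite{CK,Bor}]\label{sharp}
Let $m\geq 1$. A set of $N$ distinct points on $S^d$ is {\it $m$-sharp} if it is a $(2m-1)$-design and exactly $m$ dot products occur between its distinct points. It is {\it strongly $m$-sharp} if it is also a $2m$-design, and {\it antipodal} if it is symmetric about the origin.
\end{definition}

Our answer to Problem \ref{Pmax} is the following.

\begin{theorem}\label{maxima}
Let $f$ be continuous on $[0,4]$ and, up to an additive constant, completely monotone on $(0,4]$. Let $\OL\omega_N\subset S^d$ be any sharp configuration. Then every point of $\OL\omega_N$ is a point of absolute maximum of $p_f(\cdot,\OL\omega_N)$ on $S^d$. If the complete monotonicity is strict, there are no other such points.
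\end{theorem}

The main theorem answers Problem \ref{Pminmax}.

\begin{theorem}\label{polarization}
Let $f$ and $\OL\omega_N$ be as in Theorem \ref{maxima}. Then every $N$-point multiset $\omega_N\subset S^d$ satisfies
\begin{equation}\label{main}
Q_f(\OL\omega_N;S^d)\leq Q_f(\omega_N;S^d).
\end{equation}
If the complete monotonicity is strict and \eqref{main} is an equality, then $\omega_N$ is sharp and has the same set of dot products as $\OL\omega_N$.
\end{theorem}

For strongly sharp or antipodal $\OL\omega_N$, this is \cite[Theorem 2.5]{Bor}. The additional cases include the sharp configurations of $16$ points on $S^4$, of $162$ points on $S^{20}$, and of $100$ and $891$ points on $S^{21}$, as well as the infinite family of isotropic subspace codes with $q\geq 3$; see \cite[Table 1]{CK}. The choices $f(t)=-t^{s/2}$ and $f(t)=e^{-at}$ give the following.

\begin{corollary}
Let $0<s<2$ and $a>0$. Among all $\{\by_1,\ldots,\by_N\}\subset S^d$, a sharp $N$-point configuration maximizes $\min_{\bx\in S^d}\sum_i|\bx-\by_i|^s$ and minimizes $\max_{\bx\in S^d}\sum_ie^{-a|\bx-\by_i|^2}$. In both problems, any other optimizer is sharp and has the same dot products.
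\end{corollary}

For the two classes considered in \cite{Bor}, the conclusion of Theorem \ref{maxima} is known under weaker assumptions on $f$. This refinement plays no role in the proofs of the results above. We include it so that all the results of \cite{Bor} are covered.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{Bor}}]\label{weak}
Let $\OL\omega_N$ be either strongly $m$-sharp, with $\tau:=2m$, or antipodal and $m$-sharp, with $\tau:=2m-1$. Let $f$ be continuous on $[0,4]$ and differentiable on $(0,4)$, and let $(-1)^{\tau-1}f^{(\tau-1)}$ exist and be convex on $(0,4)$. Then every point of $\OL\omega_N$ is a point of absolute maximum of $p_f(\cdot,\OL\omega_N)$. If the convexity is strict, there are no other such points.
\end{theorem}

\section{Auxiliary results}

We begin with notation and textbook facts (see, e.g., \cite[Chapter 5]{BHS}). Let $\PP_n$ be the space of real polynomials in $t$ of degree at most $n$. The integral $I(p):=\int_{S^d}p(\bx\cdot\by)\,d\sigma_d(\by)$ does not depend on $\bx\in S^d$. Hence any $n$-design $\{\bx_1,\ldots,\bx_N\}$ satisfies
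\begin{equation}\label{design}
\sum_{i=1}^Np(\bx\cdot\bx_i)=NI(p),\qquad p\in\PP_n,\quad \bx\in S^d.
\end{equation}

Let $\{Y_{k\ell}\}_\ell$ be a real orthonormal basis of the spherical harmonics of degree $k$ in $L^2(\sigma_d)$. The addition formula states that
$$
\sum_\ell Y_{k\ell}(\bx)Y_{k\ell}(\by)=Z_k(\bx\cdot\by),
$$
where $Z_k$ is a (Gegenbauer) polynomial of degree $k$ with positive leading coefficient, $Z_k(1)>0$, and $Z_0=1$. It gives $I(Z_jZ_k)=\delta_{jk}Z_k(1)$, so every polynomial expands as
$$
p=\sum_k\widehat p_kZ_k,\qquad \widehat p_k=I(pZ_k)/Z_k(1).
$$
We call $p$ {\it positive definite} if all $\widehat p_k\geq 0$. Products of positive definite polynomials are positive definite, because
$I(Z_iZ_jZ_k)=\sum_{a,b,c}\left(\int Y_{ia}Y_{jb}Y_{kc}\,d\sigma_d\right)^2\geq 0$.
For any $\omega_N=\{\by_1,\ldots,\by_N\}$, the addition formula also gives
\begin{equation}\label{energy}
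E(p,\omega_N):=\frac1N\sum_{i,j=1}^Np(\by_i\cdot\by_j)=NI(p)+\sum_{k\geq 1}\widehat p_kM_k,
\end{equation}
where $M_k:=\frac1N\sum_\ell\left(\sum_iY_{k\ell}(\by_i)\right)^2\geq 0$. The configuration $\omega_N$ is an $n$-design exactly when $M_1=\cdots=M_n=0$.

From now on, $\OL\omega_N=\{\bx_1,\ldots,\bx_N\}$ is an $m$-sharp configuration with dot products $-1\leq t_1<\cdots<t_m<1$, and
$$
F(t):=\prod_{k=1}^m\frac{t-t_k}{1-t_k},\qquad\text{so that}\qquad F(\bx_i\cdot\bx_j)=\delta_{ij}.
$$

\begin{lemma}\label{bessel}
We have $\widehat F_0=\cdots=\widehat F_{m-1}=1/N$, $\widehat F_m>0$, and
$$
\sum_{i=1}^NF(\bx\cdot\bx_i)^2\leq 1,\qquad \bx\in S^d.
$$
\end{lemma}

\begin{proof}
For $k<m$, formula \eqref{design} with $\bx=\bx_1$ gives $NI(FZ_k)=Z_k(1)$, that is, $\widehat F_k=1/N$. The leading coefficient of $F$ is positive, so $\widehat F_m>0$. The vectors $\Phi(\bx):=\big(\widehat F_k^{\,1/2}\,Y_{k\ell}(\bx)\big)_{k\leq m,\,\ell}$ satisfy $\Phi(\bx)\cdot\Phi(\by)=F(\bx\cdot\by)$. Thus $\Phi(\bx)$ is a unit vector and $\Phi(\bx_1),\ldots,\Phi(\bx_N)$ are orthonormal. The last claim is Bessel's inequality for these vectors.
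\end{proof}

\begin{lemma}\label{division}
For every $n\geq 0$,
$$
(1+t)^n=h_n(t)+F(t)^2u_n(t),
$$
where $h_n\in\PP_{2m-1}$ is positive definite and $u_n$ is a polynomial in $1+t$ with non-negative coefficients.
\end{lemma}

\begin{proof}
Let $K_j:=Z_0+\cdots+Z_j$, and let $\mathcal C$ be the cone of non-negative combinations of $K_0=1,K_1,\ldots,K_{m-1}$. We claim that
\begin{equation}\label{cone}
(1+t)\,\mathcal C\subset\mathcal C+[0,\infty)\,F.
\end{equation}
Put $s_i:=\bx_1\cdot\bx_i$ and $\langle p,q\rangle:=\sum_{i=1}^N(1-s_i)p(s_i)q(s_i)$. Then $\langle F,q\rangle=0$ for every $q$. On $\PP_{m-1}$, this form equals $NI((1-t)pq)$ by \eqref{design}, so it is an inner product there. For $r\in\PP_j$ we have $I(K_jr)=\sum_k\widehat r_kZ_k(1)=r(1)$. Taking $r=(1-t)q$ shows that each $K_j$, $j<m$, is orthogonal to all polynomials $q$ of lower degree.

Now fix $j<m$ and write $(1+t)K_j=\gamma F+\sum_{k<m}\gamma_kK_k$. The coefficients of $t^m$ show that $\gamma\geq 0$, and orthogonality gives
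$$
\gamma_k\langle K_k,K_k\rangle=\langle(1+t)K_j,K_k\rangle .
$$
The right-hand side is symmetric in $j$ and $k$, so it suffices to check its sign for $j\leq k$. If $j=k$, it is a sum of non-negative terms. If $j<k$, it is non-negative because $(1+t)K_j$ is a non-negative multiple of $K_k$ plus a polynomial of degree less than $k$. This proves \eqref{cone}.

We show by induction that $(1+t)^n=a+Fb+F^2u$, where $a,b\in\mathcal C$ and $u$ has non-negative coefficients in powers of $1+t$. For $n=0$, take $a=1$ and $b=u=0$. Given such a representation for $n$, use \eqref{cone} to write $(1+t)a=\widetilde a+\alpha F$ and $(1+t)b=\widetilde b+\beta F$ with $\widetilde a,\widetilde b\in\mathcal C$ and $\alpha,\beta\geq 0$. Then
$$
(1+t)^{n+1}=\widetilde a+F\,(\alpha+\widetilde b)+F^2\,\big(\beta+(1+t)u\big)
$$
has the same form. Finally, $h_n:=a+Fb\in\PP_{2m-1}$ is positive definite because $a$, $b$, and $F$ are.
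\end{proof}

The last lemma is a classical theorem of Bernstein (see \cite[Chapter IV]{Wid}), recalled with its standard proof.

\begin{lemma}\label{bernstein}
If $f$ is continuous on $[0,4]$ and completely monotone on $(0,4]$, then $f(2-2t)=\sum_{n\geq 0}c_n(1+t)^n$ on $[-1,1]$ with all $c_n\geq 0$. If $f$ is strictly completely monotone, infinitely many $c_n$ are positive.
\end{lemma}

\begin{proof}
The function $G(s):=f(4-2s)$ and all its derivatives are non-negative on $[0,2)$. For $0\leq s<r<2$, its Taylor remainder
$R_n(s)=\frac{s^{n+1}}{n!}\int_0^1(1-v)^nG^{(n+1)}(sv)\,dv$ therefore satisfies
$$
0\leq R_n(s)\leq(s/r)^{n+1}R_n(r)\leq(s/r)^{n+1}G(r)\to 0 .
$$
So the Taylor series at $0$ represents $G$ on $[0,2)$, and also at $s=2$ by monotone convergence. Put $s=1+t$. In the strict case, $G$ is not a polynomial.
\end{proof}

\section{Proof of Theorems \ref{maxima} and \ref{polarization}}

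Adding a constant to $f$ affects neither theorem, so we may use the expansion of Lemma \ref{bernstein}. With $h_n$ and $u_n$ from Lemma \ref{division}, put
$$
B_n:=NI(h_n)+u_n(1).
$$
Each $u_n$ is non-negative and non-decreasing on $[-1,1]$. For $n>2m$ it has degree $n-2m\geq 1$ and is therefore strictly increasing there.

\begin{proof}[Proof of Theorem \ref{maxima}]
By \eqref{design} and Lemma \ref{bessel}, for every $\bx\in S^d$,
\begin{equation}\label{upper}
\begin{split}
\sum_{i=1}^N(1+\bx\cdot\bx_i)^n&=NI(h_n)+\sum_{i=1}^NF(\bx\cdot\bx_i)^2u_n(\bx\cdot\bx_i)\\
&\leq NI(h_n)+u_n\big(\max_i\bx\cdot\bx_i\big)\leq B_n.
\end{split}
\end{equation}
Equality holds throughout if $\bx\in\OL\omega_N$. The last inequality is strict if $\bx\notin\OL\omega_N$ and $n>2m$. Multiplying by $c_n$ and summing over $n$ proves both assertions and shows that $Q_f(\OL\omega_N;S^d)=\sum_nc_nB_n$.
\end{proof}

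\begin{proof}[Proof of Theorem \ref{polarization}]
Let $\omega_N=\{\by_1,\ldots,\by_N\}$. Since $h_n$ is positive definite, \eqref{energy} gives
\begin{equation}\label{lower}
E\big((1+t)^n,\omega_N\big)=E(h_n,\omega_N)+u_n(1)+\frac1N\sum_{i\neq j}(F^2u_n)(\by_i\cdot\by_j)\geq B_n.
\end{equation}
Consequently,
\begin{align*}
Q_f(\omega_N;S^d)\geq\frac1N\sum_{j=1}^Np_f(\by_j,\omega_N)&=\sum_{n\geq 0}c_nE\big((1+t)^n,\omega_N\big)\\
&\geq\sum_{n\geq 0}c_nB_n=Q_f(\OL\omega_N;S^d),
\end{align*}
which is \eqref{main}.

Suppose that $f$ is strictly completely monotone and \eqref{main} is an equality. Choose $n>2m$ with $c_n>0$. Then \eqref{lower} is an equality, so $F^2u_n$ vanishes at $\by_i\cdot\by_j$ whenever $i\neq j$. We know that $u_n>0$ on $(-1,1]$. If $F(-1)\neq 0$, then $u_n(-1)>0$ as well. Indeed, put $s=1+t$ and $r_k=1+t_k>0$. The quotient $u_n$ of $s^n$ by $F^2$ is a positive multiple of the polynomial part of
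$$
s^{n-2m}\prod_{k=1}^m\left(1+\frac{r_k}{s}+\frac{r_k^2}{s^2}+\cdots\right)^2,
$$
whose constant term is positive. It follows that $F(\by_i\cdot\by_j)=\delta_{ij}$. Thus the points $\by_i$ are distinct and their dot products lie among $t_1,\ldots,t_m$.

For $0\leq k<m$ we now have $E(FZ_k,\omega_N)=Z_k(1)=NI(FZ_k)$ by Lemma \ref{bessel}. Since $FZ_k$ is positive definite, \eqref{energy} forces $M_j=0$ for each $j\geq 1$ such that $Z_j$ occurs in the expansion of $FZ_k$. All of $Z_1,\ldots,Z_m$ occur in $F$, and $Z_{m+k}$ occurs in $FZ_k$. Hence $\omega_N$ is a $(2m-1)$-design.

Finally, if some $t_k$ did not occur in $\omega_N$, then $p:=(1-t)F^2/(t-t_k)^2\in\PP_{2m-1}$ would satisfy $\sum_ip(\by_1\cdot\by_i)=0<NI(p)$, contrary to \eqref{design}. So $\omega_N$ is $m$-sharp with dot products $t_1,\ldots,t_m$.
\end{proof}

\begin{remark}
The argument also reproves the Cohn--Kumar theorem for sharp configurations. Inequality \eqref{lower} is an equality for $\OL\omega_N$; subtract the diagonal contribution $2^n$ from both sides and sum with the weights $c_n$. For configurations of distinct points this uses the expansion of $f(2-2t)$ only on $[-1,1)$, so $f$ may be unbounded at $0$.
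\end{remark}

\section{Proof of Theorem \ref{weak}}

What follows is the interpolation argument of \cite{Bor}, with the two cases merged and the uniqueness step shortened.

\begin{proof}[Proof of Theorem \ref{weak}]
Let $W:=F^2$ if $\tau=2m$, and let $W:=2F^2/(1+t)$ if $\tau=2m-1$, in which case $t_1=-1$. Then $W$ has degree $\tau$, is non-negative on $[-1,1]$, and satisfies $W(\bx_i\cdot\bx_j)=\delta_{ij}$. Since $\OL\omega_N$ is a $\tau$-design, \eqref{design} gives
\begin{equation}\label{unity}
\sum_{i=1}^NW(\bx\cdot\bx_i)=1,\qquad\bx\in S^d.
\end{equation}
The double zeros of $W$ lie in $(-1,1)$. This is clear for $\tau=2m-1$. For $\tau=2m$, the equality $t_1=-1$ would contradict \eqref{design} with $p=(1-t)F^2/(1+t)$ and $\bx=\bx_1$.

Put $g(t):=f(2-2t)$, so that $g^{(\tau-1)}$ is convex, and put $V:=(t-1)W$. Let $q\in\PP_\tau$ interpolate $g$ at the $\tau+1$ zeros of $V$, counted with multiplicity. Take any $s\in[-1,1]$ with $V(s)\neq 0$, so that $V(s)<0$, and define $b$ by $g(s)-q(s)=bV(s)$. The function $g-q-bV$ has at least $\tau+2$ zeros, counted with multiplicity at most two. By Rolle's theorem, its derivative of order $\tau-1$ has three distinct zeros. (For $\tau=1$ they are $-1,s,1$, and convexity or strict convexity of $g$ extends to $[-1,1]$ by continuity.) At these three points, $g^{(\tau-1)}$ agrees with a polynomial in $\PP_2$ whose coefficient of $t^2$ is a positive multiple of $b$. Hence $b\geq 0$, and $b>0$ if the convexity is strict.

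Thus $g\leq q$ on $[-1,1]$, and \eqref{design} yields $p_f(\bx,\OL\omega_N)\leq NI(q)$, with equality for $\bx\in\OL\omega_N$. If $\bx\notin\OL\omega_N$, then \eqref{unity} provides an index $i$ with $V(\bx\cdot\bx_i)<0$, so strict convexity makes the inequality strict.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} A. Barg and D. Nogin, Spectral approach to linear programming bounds on codes, arXiv:cs/0512025.

\bibitem{Bor} S. Borodachov, Min-max polarization for certain classes of sharp configurations on the sphere, arXiv:2203.13756.

\bibitem{BHS} S. Borodachov, D. Hardin, and E. Saff, {\it Discrete Energy on Rectifiable Sets}, Springer, 2019.

\bibitem{BDHSS1} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, On polarization of spherical codes and designs, arXiv:2207.08807.

\bibitem{BDHSS2} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, Universal minima of discrete potentials for sharp spherical codes, {\it Rev. Mat. Iberoam.} {\bf 41} (2025), 603--650.

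\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, {\it J. Amer. Math. Soc.} {\bf 20} (2007), 99--148.

\bibitem{CW} H. Cohn and J. Woo, Three-point bounds for energy minimization, {\it J. Amer. Math. Soc.} {\bf 25} (2012), 929--958.

\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, Spherical codes and designs, {\it Geom. Dedicata} {\bf 6} (1977), 363--388.

\bibitem{Lev} V. I. Levenshtein, Designs as maximum codes in polynomial metric spaces, {\it Acta Appl. Math.} {\bf 29} (1992), 1--82.

\bibitem{NR1} N. Nikolov and R. Rafailov, On the sum of powered distances to certain sets of points on the circle, {\it Pacific J. Math.} {\bf 253} (2011), 157--168.

\bibitem{NR2} N. Nikolov and R. Rafailov, On extremums of sums of powered distances to a finite set of points, {\it Geom. Dedicata} {\bf 167} (2013), 69--89.

\bibitem{Sto1} K. B. Stolarsky, The sum of the distances to certain pointsets on the unit circle, {\it Pacific J. Math.} {\bf 59} (1975), 241--251.

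\bibitem{Sto2} K. B. Stolarsky, The sum of the distances to $N$ points on a sphere, {\it Pacific J. Math.} {\bf 57} (1975), 563--573.

\bibitem{Wid} D. V. Widder, {\it The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Yud} V. A. Yudin, Minimum potential energy of a point system of charges, {\it Discrete Math. Appl.} {\bf 3} (1993), 75--81.

\end{thebibliography}

\end{document}
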